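\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\fA}{{\mathfrak{A}}}
\newcommand{\bG}{{\mathbf{G}}}
\newcommand{\bL}{{\mathbf{L}}}
\newcommand{\bM}{{\mathbf{M}}}
\newcommand{\bS}{{\mathbf{S}}}
\newcommand{\bT}{{\mathbf{T}}}
\newcommand{\cM}{{\mathcal{M}}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\cT}{{\mathcal{T}}}
\newcommand{\cV}{{\mathcal{V}}}
\newcommand{\Irr}{{\operatorname{Irr}}}
\newcommand{\End}{{\operatorname{End}}}
\newcommand{\Ind}{{\operatorname{Ind}}}
\newcommand{\Out}{{\operatorname{Out}}}
\newcommand{\Tr}{{\operatorname{Tr}}}
\newcommand{\PSL}{{\operatorname{L}}}
\newcommand{\PSU}{{\operatorname{U}}}
\newcommand{\PGL}{{\operatorname{PGL}}}
\newcommand{\PGU}{{\operatorname{PGU}}}
\newcommand{\SL}{{\operatorname{SL}}}
\newcommand{\SU}{{\operatorname{SU}}}
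\newcommand{\Sp}{{\operatorname{Sp}}}
\newcommand{\proj}{\text{\rm(projective)}}
\newcommand{\sg}{{\langle\sigma\rangle}}
\newcommand{\tw}[1]{{}^#1\!}
\let\al=\alpha
\let\la=\lambda

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Simple endotrivial modules]{Simple endotrivial modules\\
 and Sylow subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine exactly which $p$-groups of rank at least two occur as Sylow
subgroups of a finite group with a non-monomial simple endotrivial module.
To this end we settle the infinite families of exceptional groups of Lie type
left open by Lassueur and Malle, and we classify the simple endotrivial modules
of almost quasi-simple groups involving outer automorphisms of order~$p$.
This leads to five new examples with non-abelian metacyclic Sylow subgroups,
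for $p=5,7$ and $13$.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Let $k$ be an algebraically closed field of characteristic $p>0$ and $G$ a
finite group. The \emph{endotrivial} $kG$-modules are those $V$ for which
$V\otimes V^*\cong k\oplus\proj$. Their stable isomorphism classes form a group
$T(G)$ under the tensor product. We are concerned with the simple ones among
them, for groups of $p$-rank at least~2.

Navarro and Robinson \cite{NR} proved that for $p$-solvable groups these have
dimension~1. In general, by Robinson \cite{Rob}, a faithful simple endotrivial
module is either monomial, that is, induced from a module of dimension~1, or it
remains simple on a quasi-simple normal subgroup $E$. Lassueur, Malle and
Schulte \cite{LMS} began the classification for quasi-simple groups. They
conjectured that the $p$-rank is at most~2 whenever a faithful simple
endotrivial module exists, and proved this for several families
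\cite[Thm.~1.2]{LMS}. They also noted that the Sylow subgroups in their
examples are homocyclic, dihedral, or extraspecial of order $p^3$ with $p\le11$.
The conjecture was then proved by Lassueur and Malle \cite[Thm.~1.1]{LM}, using
the work of L\"ubeck and Malle \cite{LuM} on classical groups.

Two problems involving infinitely many groups remained. The classification in
\cite{LM} is incomplete in types $E_6$, $\tw2E_6$ and $E_7$. Moreover, results
on $E$ decide the question for $G$ only when $|G:E|$ is prime to $p$. We solve
both problems. This allows us to drop the hypothesis of quasi-simplicity and to
replace the bound on the rank by an exact list.

\begin{thm}   \label{thm:main}
 Let $P$ be a $p$-group of rank at least~$2$. There exists a finite group with
 Sylow $p$-subgroup $P$ and with a non-monomial simple endotrivial module in
 characteristic $p$ if and only if $P$ is one of:
 \begin{enumerate}
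  \item[\rm(a)] elementary abelian of order $p^2$;
  \item[\rm(b)] dihedral of any order $2^n\ge8$, or semi-dihedral of order~$16$;
  \item[\rm(c)] extraspecial of order $p^3$ and exponent $p$, with
   $p\in\{3,5,7,11\}$; or
  \item[\rm(d)] extraspecial of order $p^3$ and exponent $p^2$, with
   $p\in\{5,7,13\}$.
 \end{enumerate}
\end{thm}

Monomial modules have to be excluded. Indeed, let $r\ne p$ be a prime and let
$\PSL_2(p^n)$ act on the projective line. Then the natural monomial module of
$C_r\wr\PSL_2(p^n)$ is simple and endotrivial, and the $p$-rank is $n$.

The semi-dihedral group and the groups in (d) do not occur for quasi-simple
groups. They come from our second result, which complements Robinson's
reduction.

\begin{thm}   \label{thm:outer}
 Let $G$ be a finite group with a Sylow $p$-subgroup $P$ of rank at least~$2$.
 Let $V$ be a faithful $kG$-module whose restriction to a quasi-simple normal
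 subgroup $E$ is simple, and assume that $p$ divides $|G:E|$. Then $V$ is
 endotrivial if and only if $(EP,p,V|_E)$ is as in Table~\ref{tab:outer}.
\end{thm}

\begin{table}[htbp]
 \caption{Simple endotrivial modules with outer $p$-automorphisms}
  \label{tab:outer}
\[\begin{array}{|r|r|c|l|c|}
\hline
 EP& p& P& V|_E& \text{number}\\
\hline\hline
 3.\fA_6.2_3& 2& SD_{16}& \text{dimension }9& 2\\
 \tw2B_2(2^5).5& 5& 5^{1+2}_-& \text{dimension }124& 2\\
 \Sp_4(2^5).5& 5& 5^{1+2}_-& \Omega^4(k)& 1\\
 {}^2G_2(3^7).7& 7& 7^{1+2}_-& \text{dimension }66\,960\,459& 2\\
 G_2(2^7).7& 7& 7^{1+2}_-& \Omega^6(k)& 1\\
 \tw2F_4(2^{13}).13& 13& 13^{1+2}_-& \Omega^{12}(k)& 1\\
\hline
\end{array}\]
Here $\Omega$ is the Heller operator of $kE$, and the last column counts the
modules $V|_E$.
\end{table}

Our third result concerns the exceptional groups.

\begin{thm}   \label{thm:exc}
 Let $G$ be a quasi-simple group of type $F_4$, $E_6$, $\tw2E_6$, $E_7$ or $E_8$
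 in characteristic different from $p$, with non-cyclic Sylow $p$-subgroup $P$.
 If $G$ has a faithful simple endotrivial $kG$-module, then $G$ is one of
 $F_4(2)$, $2.F_4(2)$, $2.\tw2E_6(2)$, and $P$ is elementary abelian of order
 $5^2$ or $7^2$.
\end{thm}

The groups $F_4(2)$ and $2.F_4(2)$ do give examples, by \cite{LM}. We also show
that the two characters of degree 887778 of $J_4$, undecided in
\cite[Table~6]{LMS}, give simple endotrivial modules in characteristic~11.
We do not obtain the full list of modules for quasi-simple groups: we do not
decide the group $2.\tw2E_6(2)$, nor the other open candidates in that table for
$2.Fi_{22}$, $3.Fi_{22}$, $Th$, $J_4$ and $B$ (see \cite{LM,LMz} for more on
these groups). These finitely many cases have no influence on
Theorems~\ref{thm:main} and~\ref{thm:outer}. Both theorems depend on the
classification of finite simple groups and on the results of \cite{LMS,LM,LuM}.

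The main tool in \cite{LMS,LM,LuM} is the search for zeros of characters on
$p$-singular elements. We instead first bound $T(G)$ by comparing linear
characters of local subgroups, as in Carlson--Th\'evenaz \cite{CT15} and Grodal
\cite{Gr}. The harder part is to show that the modules in Table~\ref{tab:outer}
are endotrivial. For this we use support varieties, a theorem of Benson
\cite{Ben95}, and a new criterion for self-dual modules.
\medskip

Section~\ref{sec:pre} recalls the facts that we need, and
Section~\ref{sec:exc} contains the proof of Theorem~\ref{thm:exc}. The criterion
for self-dual modules is proved in Section~\ref{sec:self} and applied to field
automorphisms in Section~\ref{sec:field}. We treat $J_4$ in Section~\ref{sec:J4}
and deduce Theorems~\ref{thm:main} and~\ref{thm:outer} in
Section~\ref{sec:proofs}.

\section{Preliminaries} \label{sec:pre}

Let $G$ be a finite group with Sylow $p$-subgroup $P\ne1$. All modules are
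finitely generated. We write $\cO$ for the ring of Witt vectors of $k$, and
$X(G)$ for the group of one-dimensional $kG$-modules.

If $\dim V$ is prime to $p$ then $\End_k(V)=k\oplus Y(V)$, where $Y(V)$ consists
of the endomorphisms of trace zero, and $V$ is endotrivial if and only if $Y(V)$
is projective. So endotriviality can be tested on $P$ or, by Chouinard's
theorem, on the elementary abelian subgroups of $P$. It forces
$\dim V\equiv\pm1$ modulo $|P|$ if $p$ is odd, and modulo $|P|/2$ if $p=2$
\cite[Lem.~2.1]{LMS}.

Let $K(G)$ be the set of indecomposable $kG$-modules $V_0$ with
$V_0|_P\cong k\oplus\proj$.

\begin{lem}   \label{lem:local}
 Let $V_0\in K(G)$. For $M\le G$ with $O_p(M)\ne1$ there is $\la_M\in X(M)$
 with $V_0|_M\cong\la_M\oplus\proj$. If $p$ divides $|M\cap M'|$ then $\la_M$
 and $\la_{M'}$ agree on $M\cap M'$. If $M\ge N_G(P)$ then $\la_M$
 determines $V_0$.
\end{lem}

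\begin{proof}
The first claim is \cite[Lem.~2.6]{MzT}. The other two follow from the
Krull--Schmidt theorem and from Green correspondence.
\end{proof}

\begin{lem}   \label{lem:omega}
 Assume that $P$ is abelian and non-cyclic, or that $p$ is odd and $P$ has a
 unique non-cyclic elementary abelian subgroup. Then any indecomposable
 endotrivial $kG$-module has the form $V=\Omega^n(V_0)$, with unique $n\in\ZZ$
 and $V_0\in K(G)$. It lifts to a lattice whose character equals
 $(-1)^n\chi_0$ on $p$-singular elements, where $\chi_0$ is the character of
 the trivial source lift of $V_0$.
\end{lem}

\begin{proof}
The group $T(P)$ is infinite cyclic, generated by $\Omega(k)$. For abelian $P$
this is due to Dade \cite{Da}, and the other case follows because $T(P)$ is then
detected on elementary abelian subgroups of rank~2 \cite{CT05}. For the last
claim apply $\Omega^n$ to the lift of $V_0$.
\end{proof}

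We write $\cV_G(M)$ for the support variety of $M$, and refer to
\cite[Chap.~5]{Ben91} for the following facts. By a \emph{line} we mean a closed
irreducible homogeneous subvariety of $\cV_G(k)$ of dimension~1. A subgroup $Q$
of order $p$ defines a line $\ell_Q$, which determines $Q$ up to conjugacy. It
lies in $\cV_G(M)$ if and only if $M|_Q$ is not projective. If $\cV_G(M)$ is a
finite union of lines, then by Carlson's theorem $M$ is a direct sum of modules
supported on single lines.

Suppose that $P$ has a unique maximal elementary abelian subgroup, of rank~2.
Then $\cV_G(k)$ is irreducible of dimension~2. So the above decomposition exists
as soon as $M$ is projective on some subgroup of order $p$.

\begin{thm}[Benson \cite{Ben95}]   \label{thm:benson}
 Let $M$ be a module in the principal block of $kG$ with $H^*(G,M)=0$. Then
 every non-zero point of $\cV_G(M)$ lies in the image of $\cV_Q(k)$ for some
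 elementary abelian $p$-subgroup $Q$ such that $C_G(Q)$ is not $p$-nilpotent.
\end{thm}

\section{Exceptional groups of Lie type} \label{sec:exc}

Let $\bG$ be a simple simply connected algebraic group of type $F_4$, $E_6$,
$E_7$ or $E_8$, with a Frobenius endomorphism $F$ over $\FF_q$, where $p\nmid q$.
Groups of $F$-fixed points are denoted by ordinary letters, so $G=\bG^F$.
We assume that $G$ has $p$-rank~2.

Then $p\ge5$. Let $d$ be the order of $q$ modulo $p$. The cyclotomic polynomial
$\Phi_d$ divides the order polynomial of $G$ exactly twice, so $(G,d)$ is as in
Table~\ref{tab:levi}. In particular $p$ is good for $\bG$. Let $\bS$ be a Sylow
$d$-torus, and put $\bL=C_\bG(\bS)$, $N=N_G(\bS)$ and $W=N/L$. The group $S$
contains a Sylow $p$-subgroup $P$ of $G$, and $N_G(P)\le N$ (see
\cite[Thm.~25.14]{MT} and \cite[Thm.~5.14]{Ma07}).

Let $\cM$ be the set of centralizers $C_\bG(\bS')\ne\bL$ of $F$-stable subtori
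$\bS'<\bS$ with order polynomial $\Phi_d$. The rational character group of $\bS$
is a plane over the $d$th cyclotomic field, and the $F$-orbit of a character
spans at most a line in it. Hence, for an $F$-stable maximal torus $\bT$ of
$\bL$, every root of $(\bG,\bT)$ is a root of some $\bM\in\cM$. The group $W$ is
a complex reflection group on this plane \cite{BM92}, so it is generated by the
subgroups $W_M=N_M(\bS)/L$ with $\bM\in\cM$.

The types of the members of $\cM$ are recalled in Table~\ref{tab:levi}, see
\cite{BMM}. The group $\bL$ is a torus except in type $E_7$, where
$[\bL,\bL]^F$ has type $A_1(q)^3$.

\begin{table}[htbp]
 \caption{The Levi subgroups $\bM\in\cM$}
  \label{tab:levi}
\[\begin{array}{|r|r|l||r|r|l|}
\hline
 G& d& [\bM,\bM]^F& G& d& [\bM,\bM]^F\\
\hline\hline
 F_4& 3& A_2(q)&  \tw2E_6& 4& A_3(q)\\
 F_4& 4& B_2(q)&  E_7& 4& \tw2D_4(q)\times A_1(q)\\
 F_4& 6& \tw2A_2(q)& E_8& 5& A_4(q)\\
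 E_6& 4& \tw2A_3(q)& E_8& 8& \tw2D_4(q),\ A_1(q^4)\\
 E_6& 6& \tw2A_2(q),\ A_2(q^2)& E_8& 10& \tw2A_4(q)\\
 \tw2E_6& 3& A_2(q),\ A_2(q^2)& E_8& 12& \tw3D_4(q),\ \tw2A_2(q^2)\\
\hline
\end{array}\]
\end{table}

\begin{prop}   \label{prop:TG}
 If $(G,p)\ne(F_4(2),5)$ then $T(G)$ is generated by $\Omega(k)$.
\end{prop}

\begin{proof}
By Lemmas~\ref{lem:local} and~\ref{lem:omega} we have to show that
$\la=\la_N$ is trivial for any $V_0\in K(G)$. For $\bM\in\cM$ we have $P\le M$
and $O_p(M)\ne1$, so $\la$ agrees with $\la_M$ on $N\cap M$.

We claim that $\la_M$ is trivial on $[\bM,\bM]^F$. This group is the direct
product of the simply connected groups shown in Table~\ref{tab:levi}. The factor
$B_2(2)$ has been excluded, and $\tw2A_2(2)$ does not occur because 2 has
order~6 modulo no prime. All other factors are perfect, except possibly $A_1(q)$
in type $E_7$. That factor is a component of $\bL$. Choose a root outside $\bL$
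which is not orthogonal to it, and $\bM'\in\cM$ having this root. Then our factor
lies in the perfect factor $\tw2D_4(q)$ of $M'$. As $\la_M$ and $\la_{M'}$ agree
on $L$, the claim follows.

Since $\bG$ is simply connected, the coroots generate the cocharacter group of
$\bT$, which maps onto $T$ by the norm map. Thus $T$ is generated by the
subgroups $T\cap[\bM,\bM]$, and $\la$ is trivial on $T$. As $M=T[\bM,\bM]^F$,
all $\la_M$ are trivial. The subgroups $N\cap M$ generate $N$, so $\la=1$.
\end{proof}

\begin{prop}   \label{prop:notsimple}
 For $n\ne0$ the $kG$-module $\Omega^n(k)$ is not simple.
\end{prop}

\begin{proof}
Assume it is simple, and let $\chi$ be the character of $\Omega^n(\cO)$. Then
$\chi$ is irreducible, lies in the principal block, and has the constant value
$\epsilon=(-1)^n$ on $p$-singular elements. As
$\Omega^n(k)\not\cong\Omega^{-n}(k)$ we have $\chi\ne\bar\chi$. So
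$\chi-\bar\chi$ is a non-zero class function of the principal block, supported on
$p$-regular elements. Since $p$ is good and prime to $|Z(\bG)|$, the unipotent
characters form a basic set for the unipotent blocks \cite{Ge}. Hence
$\chi-\bar\chi$ is not orthogonal to all of them, and so $\chi$ is unipotent.

Let $\bM\in\cM\cup\{\bL\}$ and $f={}^*\!R_\bM^\bG(\epsilon\chi-1_G)$. This is a
linear combination of unipotent characters, and it vanishes on $p$-singular
elements by \cite[Thm.~21.4]{CE}. The group $M/[\bM,\bM]^F$ has a linear
character $\theta$ of order $p$. Then $f=\theta f$, while $\theta f$ has no
unipotent constituent. Thus $f=0$, that is,
$${}^*\!R_\bM^\bG(\epsilon\chi)=1_M={}^*\!R_\bM^\bG(1_G).$$
In particular $\chi$ lies in the $d$-Harish-Chandra series of $(\bL,1_L)$. By
\cite[Thm.~3.2]{BMM} there are bijections with signs from this series, in $G$ and
in $M$, to $\Irr(W)$ and $\Irr(W_M)$, which turn Lusztig restriction into
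ordinary restriction. So $\epsilon\chi$ and $1_G$ correspond to linear characters
of $W$ (take $\bM=\bL$) which agree on all $W_M$. They are therefore equal, and
$\chi=1_G$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exc}]
The $p$-rank is~2 by \cite[Thm.~6.11]{LMS}. The two propositions rule out all
central quotients of $\bG^F$ apart from $F_4(2)$. The other covering groups with
cyclic centre are $2.F_4(2)$, $2.\tw2E_6(2)$ and $6.\tw2E_6(2)$, where
$p\in\{5,7\}$ and $|P|=p^2$. Suppose that $V$ is a faithful simple endotrivial
module for $6.\tw2E_6(2)$. Then $V\otimes V$ is an endotrivial module for
$\bG^F=3.\tw2E_6(2)$ on which the centre acts by non-trivial scalars. This
contradicts Proposition~\ref{prop:TG}.
\end{proof}

\section{Self-dual modules} \label{sec:self}

In this section $p\ge5$ and $C=\sg\times H$, where $\sigma$ has order $p$ and
$|H|_p=p$. By an \emph{$H$-isomorphism} we mean a morphism in the stable category
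of $kC$ whose restriction to $H$ is a stable isomorphism. The lifting step in the
next proof is in the spirit of Alperin \cite{Al}.

\begin{lem}   \label{lem:either}
 Let $V$ be a $kC$-module with $V|_H\cong k\oplus\proj$ and
 $\hat H^0(C,Y(V))=0$. Then there is an $H$-isomorphism $k\to V$ or an
 $H$-isomorphism $V\to k$.
\end{lem}

\begin{proof}
Suppose that neither exists. We may assume that $V$ has no projective summands.
Put $\Lambda=\End_{kH}(V)$ and $y=\sigma-1\in\Lambda$. For $h\in\Lambda$ let
$$\tau(h)=\sum_{i+j=p-1}y^ihy^j,$$
so that $\sum_i\sigma^ih\sigma^{-i}=\tau(h\sigma)$. By assumption any
$kC$-endomorphism of trace zero lies in $\tau(\Lambda)$. In particular
$y\in\tau(\Lambda)$. On a Jordan block of $y$ of size $r$, any map of the form
$\tau(h)$ has image inside that of $y^{p-r}$. It follows that on any
$\Lambda$-module the Jordan blocks of $y$ have size $1$, $p-1$ or $p$.

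Write $V|_H=kv\oplus Q$ with $Q$ projective, and let $N=Q^H=\Tr_1^H(V)$. This is
a $\Lambda$-submodule of $V^H=kv\oplus N$, and $y^{p-1}N=\Tr_1^C(V)=0$. Put
$\al=yv\in N$. As $v+N$ contains no $C$-fixed vector, the Jordan type of $V^H$
arises from that of $N$ by lengthening one block. Since $p\ge5$, the new block has
size $p$. Thus
$$y^{p-2}\al\ne0.$$
Let $v^*\colon V\to k$ be the coordinate of $v$. Then $v^*y=\beta\circ\Tr_1^H$ for
a linear form $\beta$ on $N$. The same argument for $V^*$ gives $v^*y^{p-1}\ne0$,
that is,
$$\beta y^{p-2}\ne0.$$

Lift $V|_H$ to the $\cO H$-lattice $\hat V=\cO v\oplus\hat Q$ with $\hat Q$
projective. Then $\hat\Lambda=\End_{\cO H}(\hat V)$ satisfies
$\hat\Lambda/p\hat\Lambda=\Lambda$. Let $\hat y$ be a lift of $y$ and write
$\hat y^p=pw$. As $w$ commutes with $\hat y$, its reduction has the form
$c+\tau(h)$ with $c\in k$. Subtracting from $\hat y$ a lift of $h$ multiplied by
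$p$, we may assume that $h=0$. If $c\ne0$ then $\det(\hat y)^p$ has valuation
$\dim V$, which is prime to $p$. So $c=0$ and $\hat y^p\in p^2\hat\Lambda$.

On $\hat V^H=\cO v\oplus\hat Q^H$ the element $\hat y$ acts by a matrix
$$\begin{pmatrix} s&|H|\hat\beta\\ \hat\al& n\end{pmatrix},$$
where $s\in p\cO$, and $\hat\al,\hat\beta,n$ lift $\al,\beta,y|_N$. The lower
right entry of its $p$th power gives
$$n^p+|H|\sum_{i+j=p-2}n^i\hat\al\hat\beta n^j\equiv0\pmod{p^2}.$$
We have $n^{p-1}=pm$ for some endomorphism $m$ of $\hat Q^H$. Dividing by $p$ we
obtain the equation
$$y\bar m+\frac{|H|}{p}\sum_{i+j=p-2}y^i\al\beta y^j=0$$
on $N$. Multiplication by $y^{p-2}$ on the left yields
$y^{p-2}\al\beta y^{p-2}=0$, a contradiction.
\end{proof}

From now on assume in addition that the normalizer of a Sylow $p$-subgroup of $H$
is a Frobenius group of order $pe$, where $e=p-1$, and that there is $\mu\in X(H)$
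of order~2. Then $T(H)$ is cyclic of order $2e$, generated by $\Omega(k)$
\cite{MzT}, and so $\mu\cong\Omega^e(k)$. The ring $H^*(C,k)$ is the direct sum of
its nilradical and a polynomial ring $k[u,t]$, where $u$ has degree~2 and comes
from $\sg$, and $t$ has degree $2e$ and comes from $H$. The line $\ell_0$ of the
subgroup $\sg$ is given by $t=0$.

For a line $\ell$, let $\cT_\ell$ be obtained from the stable category by
inverting the homogeneous elements of $k[u,t]$ that do not vanish on $\ell$. This
is a tensor triangulated category whose graded morphism groups are the
corresponding localizations \cite[\S3]{Bal}; we indicate these by a subscript
$\ell$. A module $M$ is zero in $\cT_\ell$ if and only if
$\ell\not\subseteq\cV_C(M)$.

\begin{prop}   \label{prop:self}
 In the above setting, let $V$ be a self-dual $kC$-module such that $V|_H$ is
 endotrivial and $\hat H^*(C,Y(V))_{\ell_0}=0$. Then $V|_\sg$ is endotrivial.
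\end{prop}

\begin{proof}
Replacing $V$ by $V\otimes\mu$ if necessary, we have $V|_H\cong k\oplus\proj$.

We first find an $H$-isomorphism $f_1\colon\Omega^n(k)\to V$ with $2e\mid n$.
Consider the spectral sequence $E_r(V)$ with
$$E_2^{a,b}(V)=H^a(\sg,H^b(H,V))\ \Longrightarrow\ H^{a+b}(C,V).$$
The sequence $E_r(k)$ has zero differentials, and $E_2(V)$ is a noetherian
$E_2(k)$-module. So there is $r_0$ such that $d_r=0$ on $E_r(V)$ for $r>r_0$.
Self-duality gives a pairing $\langle\,,\rangle$ on $E_r(V)$ with values in
$E_r(k)$. In the rows $b>0$ we may identify $E_2(V)$ with $E_2(k)$, and there the
pairing is a non-zero multiple of the product. Choose a multiple $n>r_0$ of $2e$
and $0\ne v\in E_2^{0,n}(V)$. Pairing with $v$ is injective on these rows.

We show by induction on $r\le r_0$ that the differentials $d_r$ ending in rows
$b>0$ vanish. By the inductive hypothesis $v$ survives to $E_r(V)$, and
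$E_r^{a,b}(V)\subseteq E_2^{a,b}(V)$ for $b>0$. From
$0=d_r\langle v,v\rangle=2\langle d_rv,v\rangle$ we get $d_rv=0$. Then
$0=d_r\langle w,v\rangle=\langle d_rw,v\rangle$ for any $w$, which completes the
induction. So $v$ is a permanent cycle, and this gives $f_1$.

Next we modify $V$ away from $\ell_0$. The cone of $f_1$ is projective on $H$.
So it has the form $K_0\oplus K_1$ with $\cV_C(K_0)\subseteq\ell_0$ and
$\ell_0\not\subseteq\cV_C(K_1)$. Let $V'$ be the fibre of $V\to K_1$. By the
octahedral axiom $f_1$ is a composite of $H$-isomorphisms
$$\Omega^n(k)\longrightarrow V'\longrightarrow V$$
with cones $K_0$ and $K_1$. Thus $V'\cong V$ in $\cT_{\ell_0}$, while $V'$ is
invertible in $\cT_\ell$ for $\ell\ne\ell_0$. So $Y(V')$ is supported on $\ell_0$,
and therefore
$$\hat H^*(C,Y(V'))=\hat H^*(C,Y(V'))_{\ell_0}=\hat H^*(C,Y(V))_{\ell_0}=0.$$
The composite $s\colon V'\to V\cong V^*\to V'^*$ is an $H$-isomorphism, and is
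invertible in $\cT_{\ell_0}$.

Now let $D=\mu\otimes\Omega^e(k)$. In the stable category $D|_H\cong k$ and
$D^2\cong\Omega^{2e}(k)$. We have seen that there is an $H$-isomorphism
$f\colon D^j\to V'$ for some $j\in\ZZ$. For any such $f$ the class
$$a=f^*sf\in\hat H^{2ej}(C,k)$$
restricts non-trivially to $H$. In negative degrees restriction to $H$ is zero,
being Tate dual to the transfer in non-negative degrees. Hence $j\ge0$, and we
may choose $j$ minimal. Lemma~\ref{lem:either}, applied to $V'\otimes D^{1-j}$,
then provides an $H$-isomorphism $g\colon V'\to D^{j-1}$. Put
$$b=gs^{-1}g^*\in H^*(C,k)_{\ell_0}.$$

The composite $gf$ is a class in $H^e(C,\mu)$ with non-zero restriction to $H$.
As $H^i(H,\mu)=0$ for $i<e-1$, the K\"unneth formula shows that $(gf)^2$ is a
non-zero scalar multiple of $t$ modulo nilpotent elements. If we also invert $t$
in $\cT_{\ell_0}$, then $V'$ becomes an invertible object and $gf$ an isomorphism.
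So $f$ and $g$ become isomorphisms, and $ab=\pm(gf)^2$. Thus, modulo nilpotent
elements, the $t$-adic valuations of $a$ and $b$ add up to~1. Both are
non-negative, so $a$ or $b$ is a unit in $H^*(C,k)_{\ell_0}$.

It follows that $D^j$ or $D^{j-1}$ is a direct summand of $V'$ in $\cT_{\ell_0}$.
The graded endomorphism ring of $V'$ in this category is $H^*(C,k)_{\ell_0}$,
which has no non-trivial idempotents. So $V\cong V'$ is invertible in
$\cT_{\ell_0}$, and $Y(V)$ is zero there. This means that $Y(V)|_\sg$ is
projective.
\end{proof}

\section{Extensions by field automorphisms} \label{sec:field}

\subsection{Reduction to five groups}

\begin{prop}   \label{prop:five}
 Let $G=EP$ have $p$-rank at least~$2$, where $E$ is a quasi-simple normal
 subgroup with non-trivial cyclic Sylow $p$-subgroups. Assume that there is a
 faithful endotrivial $kG$-module which is simple on $E$. Then $G=E\rtimes\sg$
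 for a field automorphism $\sigma$ of order $p$, and $(E,p)$ is one of
 $$(\tw2B_2(2^5),5),\quad(\Sp_4(2^5),5),\quad({}^2G_2(3^7),7),\quad
   (G_2(2^7),7),\quad(\tw2F_4(2^{13}),13).$$
 The number of such modules is less than $|X(C_E(\sigma))|$.
\end{prop}

\begin{proof}
The prime $p$ is odd, and $C_G(E)$ is a $p'$-group by Schur's lemma. There is an
element $g\in G\setminus E$ of order $p$. All groups in the conclusion have
$|\Out(E)|_p=p$, so we may replace $G$ by $E\langle g\rangle$. Then $P$ has a
cyclic maximal subgroup, and $A=\Omega_1(P)$ is its only non-cyclic elementary
abelian subgroup. Write $N_G(P)=P\rtimes W$. As $W$ centralizes $A/(A\cap E)$, it
centralizes some $\sigma\in A\setminus E$. Put $C=C_G(\sigma)=\sg\times C_E(\sigma)$.

Let $V$ be an endotrivial $kG$-module which is simple on $E$, possibly $V=k$.
Write $V=\Omega^n(V_0)$ as in Lemma~\ref{lem:omega}, and attach to $V$ the
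character $\la_C$ of $V_0$. We claim that $\la_C$ determines $V$. Since
$W\sg\le C$, it determines $V_0$ by Lemma~\ref{lem:local}. If $V$ and $V'$ give the
same $V_0$, then they have lifts whose characters $\chi,\chi'$ agree up to one sign
on the coset $E\sigma$, as this consists of $p$-singular elements. So
$$\sum_{x\in E\sigma}\chi(x)\overline{\chi'(x)}\ne0.$$
This forces the irreducible characters $\chi|_E$ and $\chi'|_E$ to be equal. As
$G/E$ is a $p$-group, $V\cong V'$. This proves the claim and the bound on the
number of modules. It also shows that $X(C_E(\sigma))\ne1$.

Now $\sigma$ induces an outer automorphism of odd order $p$ on $S=E/Z(E)$, so $S$
is of Lie type. Its Sylow $p$-subgroups are cyclic. Hence $p$ is not the defining
characteristic, $p$ does not divide the order of the group of outer diagonal
automorphisms, and $p\ne3$ in types $D_4$ and $\tw3D_4$. By
\cite[Thm.~2.5.12 and Prop.~4.9.1]{GLS}, $\sigma$ is a field automorphism. The only
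group with an exceptional multiplier and a field automorphism of odd prime order
is $\tw2B_2(8)$, whose order is prime to~3. So $E$ is a quotient of $\bG^F$ by a
central $p'$-subgroup, where $\bG$ is simple and simply connected, $F=F_0^p$, and
the Steinberg endomorphism $F_0$ induces $\sigma$.

By coprime action $C_E(\sigma)$ is the image of $\bG^{F_0}$. So $\bG^{F_0}$ is not
perfect, and by \cite[Thm.~24.17]{MT} it is one of
$$\SL_2(2),\ \SL_2(3),\ \SU_3(2),\ \tw2B_2(2),\ \Sp_4(2),\ {}^2G_2(3),\ G_2(2),\
  \tw2F_4(2).$$
Its Sylow $p$-subgroups are cyclic, and non-trivial as $\sigma$ centralizes
$A\cap E$. This leaves the five pairs in the statement and $(\SL_2(8),3)$. In the
last case $|P|=27$, while the simple $kE$-modules have dimension at most~9, so
there is no example.
\end{proof}

\subsection{Restriction to the field automorphism}

Let $G=E\rtimes\sg$ be one of these five groups. Put $E_0=C_E(\sigma)$ and
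$C=\sg\times E_0$. In each case $E_0$ has a Sylow $p$-subgroup $Z$ of order $p$,
whose normalizer in $E_0$ is a Frobenius group of order $p(p-1)$ \cite{Atl}. Also
$|E|_p=p^2$. So $P$ is extraspecial of order $p^3$ and exponent $p^2$. We may
assume that $\Omega_1(P)=A=Z\times\sg$. Then $C_G(A)=A$, and every subgroup of
order $p$ is conjugate to $Z$ or to $\sg$. The group $C_E(Z)$ is $p$-nilpotent by
Burnside's theorem, hence so is $C_G(Z)$.

Note that a $\sigma$-stable simple $kE$-module has a unique extension to $G$.

\begin{prop}   \label{prop:sigma}
 Let $V$ be a $kG$-module such that $V|_E$ is simple and endotrivial. Then:
 \begin{enumerate}
  \item[\rm(a)] If $V|_\sg$ is endotrivial, then so is $V$.
  \item[\rm(b)] $\hat H^*(C,Y(V))_{\ell_0}=0$, where $\ell_0$ is the line
   of $\sg$.
 \end{enumerate}
\end{prop}

\begin{proof}
Put $Y=Y(V)$. Then $Y|_E$ is projective, and $Y^E=0$ by Schur's lemma. So
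$H^*(E,Y)=0$, and the Lyndon--Hochschild--Serre spectral sequence gives
$H^*(G,Y)=0$.

In (a), $Y$ is projective on all subgroups of order $p$. By
Theorem~\ref{thm:benson} its component in the principal block is supported on the
line of $\sg$, and thus is projective. Since $C_G(A)=A$, no other block has a
defect group containing $A$. So the other blocks have cyclic defect groups, and
their modules are supported on lines of subgroups of order $p$. Hence $Y$ is
projective.

For (b), write $Y|_C=Y_0\oplus Y_1$ with $\cV_C(Y_0)\subseteq\ell_0$ and
$Y_1|_\sg$ projective. Then $Y_0$ is projective on all subgroups of order $p$ of
$C$ other than $\sg$. As $N_G(\sg)=C$, the Mackey formula shows that the natural
map $\Ind_C^G(Y_0)\to Y$ is a stable isomorphism on $\sg$. Its source is supported
on the line of $\sg$. So it identifies $\Ind_C^G(Y_0)$, up to projective summands,
with the summand of $Y$ supported on that line. By Shapiro's lemma $H^n(C,Y_0)=0$
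for all $n>0$, and (b) follows.
\end{proof}

\subsection{The examples}

\begin{prop}   \label{prop:real}
 Let $E$ be $\Sp_4(2^5)$, $G_2(2^7)$ or $\tw2F_4(2^{13})$. Then the $kE$-module
 $\Omega^{p-1}(k)$ is simple, and its extension to $G$ is endotrivial.
\end{prop}

\begin{proof}
The group $T(E)$ is cyclic of order $2(p-1)$, generated by $\Omega(k)$, and $kE$
has $2$, $4$ or $8$ simple endotrivial modules respectively. For the last two
groups see \cite[Table~2]{LMS}. For $\Sp_4(2^5)$ we have $N_E(Z)=1025\!:\!4$, and
the Brauer tree of the principal block is a straight line with two
non-exceptional ends \cite{Wh}, so \cite[Thm.~3.7]{LMS} applies.

Duality permutes these modules and fixes $k$. Their number is even, so it fixes
another one, which must be $\Omega^{p-1}(k)$. This module is $\sigma$-stable, and
its unique extension $V$ is self-dual. The group $E_0$ has a subgroup of index~2.
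So Proposition~\ref{prop:self} applies with $H=E_0$, by
Proposition~\ref{prop:sigma}(b). We conclude by Proposition~\ref{prop:sigma}(a).
\end{proof}

\begin{prop}   \label{prop:suz}
 The group $E=\tw2B_2(2^5)$ has two non-trivial simple endotrivial modules in
 characteristic~$5$, of dimension~$124$. Their extensions to $G$ are endotrivial.
\end{prop}

\begin{proof}
By \cite[Table~2]{LMS}, three of the four non-exceptional characters in the
principal block give simple endotrivial modules. So these include the complex
conjugate pair $\chi,\bar\chi$ of degree 124. Both are $\sigma$-stable. The
character table \cite{Su} gives
$$\chi\bar\chi=1_E+\psi_1+\cdots+\psi_{15},$$
where the $\psi_i$ are the principal series characters of degree 1025. These have
defect zero. They are indexed by $(\ZZ/31\ZZ)^\times/\{\pm1\}$, on which a
generator of $\sg$ acts as multiplication by~2, without fixed points. So for the
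extension $V$ the module $Y(V)$ lies in blocks of $G$ of defect zero.
\end{proof}

\begin{prop}   \label{prop:ree}
 The group $E={}^2G_2(3^7)$ has two simple endotrivial modules of dimension
 $66\,960\,459$ in characteristic~$7$. Their extensions to $G$ are endotrivial.
\end{prop}

\begin{proof}
Put $q=3^7$ and $m=27$, so that 7 divides $q-3m+1$. By \cite[Table~2]{LMS}, five
of the six non-exceptional characters in the principal block give simple
endotrivial modules. So these include the complex conjugate pair $\chi,\bar\chi$ of
degree $\frac12m(q-1)(q+3m+1)$. Let $V$ be the extension to $G$ of the reduction of
$\chi$. By Proposition~\ref{prop:sigma}(a), and since $\dim V\equiv-1\pmod7$, it
suffices to show that $\sigma$ has just one non-projective Jordan block on $V$.

Let $U$ be a $\sigma$-stable Sylow 3-subgroup of $E$. We use Ward's character table
\cite{Wa}. The character $\chi$ has value $-(q+m)/2$ on $Z(U)\setminus\{1\}$, and
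real part $-m/2$ on $U'\setminus Z(U)$. Here $|Z(U)|=q$ and $|U'|=q^2$. It follows
that
$$\dim V_1=\tfrac12m(q-1)\quad\text{for }V_1:=V^{Z(U)},\qquad\text{and}\qquad
  V^{U'}=0.$$

We first consider $V_1$. The group $\bar U=U/Z(U)$ is a central extension of
$\FF_q$ by $\bar U'\cong\FF_q$, with commutator map
$(x,x')\mapsto x^\theta x'-xx'^\theta$, where $\theta^2$ is the cubing map. For the
character of $\bar U'$ with parameter $c\ne0$, the resulting alternating form on
$\FF_q$ has radical $\{x\mid c^\theta x^3=cx\}$, of order~3. So the irreducible
characters of $\bar U$ above it have degree $m$. A complement to $U$ in $N_E(U)$ has
orbits of length $(q-1)/2$ on the non-trivial characters of $\bar U'$. Hence $V_1$
is the sum of $(q-1)/2=1093$ weight spaces for $\bar U'$, each of them a simple
$k\bar U$-module.

Only two non-trivial weights are fixed by $\sigma$, and $1093\equiv1\pmod7$. So
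exactly one weight space $M$ is $\sigma$-stable. Now $\End_k(M)$ is a direct summand
of $k\bar U$, and thus a permutation module for $\sg$. By \cite[Thm.~13.6]{Is} the
number of its trivial summands is the square of the degree of the Glauberman
correspondent of $M$. This degree is 1, because $C_{\bar U}(\sigma)$ has order~9.
Thus $\sigma$ has just one non-projective Jordan block on $V_1$.

To pass to $V$, let $y=\sigma-1$ and
$$\Psi_i(V)=(\ker y\cap y^{i-1}V)/(\ker y\cap y^iV),\qquad
  \Psi(V)=\bigoplus_{i=1}^6\Psi_i(V).$$
Then $\Psi_i(V)$ is a $kE_0$-module whose dimension is the number of Jordan blocks
of size $i$. Decompose $V$ into weight spaces for $Z(U)$. Only the $\sigma$-fixed
weights contribute to $\Psi(V)$, and such a weight is trivial if it is trivial on
$Z_0=C_{Z(U)}(\sigma)$. Hence $\Psi(V)^{Z_0}=\Psi(V_1)$ has dimension~1.

The group $Z_0$ has order~3 and lies in $E_0'\cong\PSL_2(8)$. The simple
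$k\PSL_2(8)$-modules have dimensions $1,7,7,7,7,8$, with $Z_0$-fixed spaces of
dimensions $1,1,3,3,3,2$. So $\Psi(V)$ is simple, of dimension 1 or~7, and equals
one of the $\Psi_i(V)$. Dimension 7 would make $\dim V$ divisible by~7. Thus
$\dim\Psi(V)=1$, as required.
\end{proof}

\section{The Janko group $J_4$} \label{sec:J4}

\begin{prop}   \label{prop:J4}
 Let $W$ be an $11$-modular reduction of a complex representation of $J_4$ of
 degree~$1333$. Then $\Lambda^2W$ is a simple endotrivial module, of
 dimension~$887778$.
\end{prop}

\begin{proof}
Let $\psi$ be the ordinary character. Write
$\psi^3=\psi_{3}+2\psi_{21}+\psi_{111}$ according to the Schur functors. We have
$\langle\psi^3,\psi^3\rangle=8$ by \cite[Table~I]{BNRT}. So $\psi_{21}$ is
irreducible, and $\psi_3+\psi_{111}$ has at most four constituents. The character
$\psi_3$ is reducible, as its degree is divisible by 89. The degree 393877506 of
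$\psi_{111}$ is not a sum of two irreducible character degrees \cite{Atl}. Hence
$\psi_{111}$ is irreducible. Its degree is divisible by $11^3=|J_4|_{11}$. Thus
$\Lambda^3W$ is simple and projective, and it occurs exactly once as a composition
factor of $\Lambda^2W\otimes W$, which has character $\psi_{21}+\psi_{111}$.

Put $V=\Lambda^2W$ and suppose that $0\ne M<V$ is a proper submodule. The exterior
product $M\otimes W\to\Lambda^3W$ is non-zero, so $\Lambda^3W$ is a composition
factor of $M\otimes W$. The same argument for $(V/M)^*\le\Lambda^2W^*$ shows that it
is also a composition factor of $(V/M)\otimes W$. This contradiction proves that $V$
is simple.

Since $p>4$, the module $\Lambda^2V$ is a direct summand of $\Lambda^3W\otimes W$,
hence projective. So in the stable category the flip of $V\otimes V$ equals the
identity. By adjunction, the identity of $V\otimes V^*$ equals the composite
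$V\otimes V^*\to k\to V\otimes V^*$ of the natural maps. As $\dim V$ is prime to 11,
$V$ is endotrivial.
\end{proof}

\section{Proofs of the main results} \label{sec:proofs}

We first combine Theorem~\ref{thm:exc} with the earlier classifications.

\begin{cor}   \label{cor:qs}
 Let $E$ be a quasi-simple group with a non-cyclic Sylow $p$-subgroup $P$ and with
 a faithful simple endotrivial $kE$-module $V$. Then one of the following holds:
 \begin{enumerate}
  \item[\rm(1)] $p=2$, and either $E=\PSL_2(q)$ with $7\le q\equiv3\pmod4$ and
   $\dim V=(q-1)/2$, or $E=3.\fA_6$ and $\dim V\in\{3,9\}$;
  \item[\rm(2)] $p>2$ and $E=\fA_{2p+1}$ or $\fA_{3p-1}$;
  \item[\rm(3)] $p=3$ and $E$ is $2.\PSL_3(4)$, $4_1.\PSL_3(4)$, $4_2.\PSL_3(4)$,
   or $\PSU_3(q)$ with $q\equiv2,5\pmod9$;
  \item[\rm(4)] $p\in\{5,7\}$ and $E$ is $\Sp_8(2)$, $F_4(2)$, $2.F_4(2)$ or
   $2.\tw2E_6(2)$; or
  \item[\rm(5)] $3\le p\le11$, $E/Z(E)$ is sporadic or the Tits group, and $(E,P)$
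   occurs in \cite[Table~6]{LMS}.
 \end{enumerate}
 In particular $P$ is elementary abelian of order $p^2$, dihedral, or extraspecial
 of order $p^3$ and exponent $p\le11$.
\end{cor}

\begin{proof}
For $p=2$ this is \cite[Thm.~6.7]{LMS}. For odd $p$, Theorems~4.9, 5.2, 6.8 and~7.1
of \cite{LMS} deal with alternating groups, the defining characteristic, exceptional
groups of small rank and sporadic groups. Linear and unitary groups are treated in
\cite[\S3 and \S4]{LM}, and the other classical groups in \cite[Thm.~2]{LuM}. The
remaining groups are those of Theorem~\ref{thm:exc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:outer}]
We may assume that $G=EP$. Suppose that $V$ is endotrivial. Then $G$ is not
$p$-solvable by \cite{NR}, so $P\cap E\ne1$.

If $P\cap E$ is cyclic, then $G$ is one of the five groups in
Proposition~\ref{prop:five}. The modules listed for them are endotrivial by
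Propositions~\ref{prop:real}, \ref{prop:suz} and~\ref{prop:ree}. For the Suzuki
group there are no others by Proposition~\ref{prop:suz}. In the remaining cases
there are no others by the bound in Proposition~\ref{prop:five}, since $|X(E_0)|=3$
for $E_0={}^2G_2(3)$ and $|X(E_0)|=2$ for the other three groups.

Now let $P\cap E$ be non-cyclic, so that Corollary~\ref{cor:qs} applies. As $C_G(E)$
is a $p'$-group, $p$ divides $|\Out(E)|$. This excludes cases (2), (4) and~(5). It
also excludes the covers of $\PSL_3(4)$, because an outer automorphism of order~3
acts without fixed points on the 2-part of the Schur multiplier.

If $E=\PSU_3(q)$ then $q$ is not a cube, so $G=\PGU_3(q)$. By \cite{En} the
non-linear irreducible characters of $G$ of degree prime to 3 have degree $q(q-1)$
or $q^3$. The former vanish on elements of order $q^2-1$. The latter vanish on the
product of a transvection with a commuting element of order~3. Neither can belong to
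a simple endotrivial module \cite[Thm.~1.3 and Cor.~2.3]{LMS}.

If $E=\PSL_2(q)$ then $G=\PGL_2(q)$, which interchanges the two modules of dimension
$(q-1)/2$. So this case does not occur either.

Finally let $E=3.\fA_6$. As $G$ centralizes $Z(E)$, we have $G=3.\fA_6.2_3$, and $P$
is semi-dihedral of order~16. Thus $\dim V\equiv\pm1\pmod8$, so $\dim V=9$.
Conversely, the two simple $kE$-modules of dimension 9 are endotrivial
\cite[Thm.~4.9]{LMS} and extend to $G$. The extensions are endotrivial because all
involutions of $G$ lie in $E$. (See \cite{KL} for endotrivial modules of groups with
semi-dihedral Sylow subgroups in general.)
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $V$ be a non-monomial simple endotrivial $kG$-module. Its kernel acts trivially
on the non-zero projective module $Y(V)$, so is a $p'$-group. We may therefore assume
that $V$ is faithful. By \cite{Rob} it is simple on a quasi-simple normal subgroup
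$E$. Then $P$ is as claimed, by Corollary~\ref{cor:qs} if $P\le E$ and by
Theorem~\ref{thm:outer} otherwise.

Conversely, the Klein four group and all dihedral groups occur for $\PSL_2(q)$ with
suitable primes $7\le q\equiv3\pmod4$ \cite[Prop.~3.8]{LMS}. For odd $p$ the group in
(a) occurs for $\fA_{2p+1}$ \cite[Thm.~4.9]{LMS}. The groups in (c) occur for $Ru$,
$3.McL$ and $3.ON$ \cite[Thm.~7.1]{LMS}, and for $J_4$ by Proposition~\ref{prop:J4}.
The remaining ones occur for $3.\fA_6.2_3$ and for the three groups in
Proposition~\ref{prop:real}.

It remains to see that these modules are not monomial. Suppose that an endotrivial
module is induced from a one-dimensional module of a proper subgroup $H$. Then each
non-trivial $p$-subgroup fixes exactly one coset of $H$, so $H$ is strongly
$p$-embedded. By \cite[Thm.~7.6.1]{GLS}, among our groups only $3.McL$ and $J_4$ have
such subgroups. For these two, the dimensions 126 and 887778 are smaller than the
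index of any proper subgroup \cite{Atl}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al}
{\sc J.~L. Alperin}, Lifting endo-trivial modules. \emph{J. Group Theory \bf4}
(2001), 1--2.

\bibitem{Bal}
{\sc P. Balmer}, Spectra, spectra, spectra -- tensor triangular spectra versus
Zariski spectra of endomorphism rings. \emph{Algebr. Geom. Topol. \bf10} (2010),
1521--1563.

\bibitem{BNRT}
{\sc E. Bannai, G. Navarro, N. Rizo, P.~H. Tiep}, Unitary $t$-groups.
arXiv:1810.02507.

\bibitem{Ben91}
{\sc D.~J. Benson}, \emph{Representations and Cohomology II}. Cambridge University
Press, 1991.

\bibitem{Ben95}
{\sc D.~J. Benson}, Cohomology of modules in the principal block of a finite group.
\emph{New York J. Math. \bf1} (1995), 196--205.

\bibitem{BM92}
{\sc M. Brou\'e, G. Malle}, Th\'eor\`emes de Sylow g\'en\'eriques pour les groupes
r\'eductifs sur les corps finis. \emph{Math. Ann. \bf292} (1992), 241--262.

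\bibitem{BMM}
{\sc M. Brou\'e, G. Malle, J. Michel}, Generic blocks of finite reductive groups.
\emph{Ast\'erisque \bf212} (1993), 7--92.

\bibitem{CE}
{\sc M. Cabanes, M. Enguehard}, \emph{Representation Theory of Finite Reductive
Groups}. Cambridge University Press, 2004.

\bibitem{CT05}
{\sc J.~F. Carlson, J. Th\'evenaz}, The classification of torsion endo-trivial
modules. \emph{Ann. of Math. \bf162} (2005), 823--883.

\bibitem{CT15}
{\sc J.~F. Carlson, J. Th\'evenaz}, The torsion group of endotrivial modules.
\emph{Algebra Number Theory \bf9} (2015), 749--765.

\bibitem{Atl}
{\sc J.~H. Conway, R.~T. Curtis, S.~P. Norton, R.~A. Parker, R.~A. Wilson},
\emph{Atlas of Finite Groups}. Clarendon Press, Oxford, 1985.

\bibitem{Da}
{\sc E.~C. Dade}, Endo-permutation modules over $p$-groups, II. \emph{Ann. of Math.
\bf108} (1978), 317--346.

\bibitem{En}
{\sc V. Ennola}, On the characters of the finite unitary groups. \emph{Ann. Acad.
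Sci. Fenn. Ser. A I \bf323} (1963).

\bibitem{Ge}
{\sc M. Geck}, Basic sets of Brauer characters of finite groups of Lie type, II.
\emph{J. London Math. Soc. \bf47} (1993), 255--268.

\bibitem{GLS}
{\sc D. Gorenstein, R. Lyons, R. Solomon}, \emph{The Classification of the Finite
Simple Groups, Number 3}. American Mathematical Society, 1998.

\bibitem{Gr}
{\sc J. Grodal}, Endotrivial modules for finite groups via homotopy theory.
\emph{J. Amer. Math. Soc. \bf36} (2023), 177--250.

\bibitem{Is}
{\sc I.~M. Isaacs}, \emph{Character Theory of Finite Groups}. Academic Press, 1976.

\bibitem{KL}
{\sc S. Koshitani, C. Lassueur}, Trivial source endo-trivial modules for finite
groups with semi-dihedral Sylow 2-subgroups. \emph{Beitr. Algebra Geom. \bf63}
(2022).

\bibitem{LM}
{\sc C. Lassueur, G. Malle}, Simple endotrivial modules for linear, unitary and
exceptional groups. \emph{Math. Z. \bf280} (2015), 1047--1074; arXiv:1501.00400.

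\bibitem{LMS}
{\sc C. Lassueur, G. Malle, E. Schulte}, Simple endotrivial modules for quasi-simple
groups. \emph{J. reine angew. Math. \bf712} (2016), 141--174; arXiv:1305.3466.

\bibitem{LMz}
{\sc C. Lassueur, N. Mazza}, Endotrivial modules for the sporadic simple groups and
their covers. arXiv:1502.05896.

\bibitem{LuM}
{\sc F. L\"ubeck, G. Malle}, A Murnaghan--Nakayama rule for values of unipotent
characters in classical groups. \emph{Represent. Theory \bf20} (2016), 139--161;
arXiv:1508.01627.

\bibitem{Ma07}
{\sc G. Malle}, Height 0 characters of finite groups of Lie type. \emph{Represent.
Theory \bf11} (2007), 192--220.

\bibitem{MT}
{\sc G. Malle, D. Testerman}, \emph{Linear Algebraic Groups and Finite Groups of Lie
Type}. Cambridge University Press, 2011.

\bibitem{MzT}
{\sc N. Mazza, J. Th\'evenaz}, Endotrivial modules in the cyclic case. \emph{Arch.
Math. \bf89} (2007), 497--503.

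\bibitem{NR}
{\sc G. Navarro, G.~R. Robinson}, On endo-trivial modules for $p$-solvable groups.
\emph{Math. Z. \bf270} (2012), 983--987.

\bibitem{Rob}
{\sc G.~R. Robinson}, On simple endotrivial modules. \emph{Bull. London Math. Soc.
\bf43} (2011), 712--716; arXiv:1007.4963.

\bibitem{Su}
{\sc M. Suzuki}, On a class of doubly transitive groups. \emph{Ann. of Math. \bf75}
(1962), 105--145.

\bibitem{Wa}
{\sc H.~N. Ward}, On Ree's series of simple groups. \emph{Trans. Amer. Math. Soc.
\bf121} (1966), 62--89.

\bibitem{Wh}
{\sc D.~L. White}, Decomposition numbers of $\Sp_4(2^a)$ in odd characteristics.
\emph{J. Algebra \bf177} (1995), 264--276.

\end{thebibliography}

\end{document}
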